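\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\def\ZZ{\mathbb Z}
\def\FF{\mathbb F}
\def\RR{\mathbb R}
\def\TT{\mathbb T}
\def\Sym{\mathrm{Sym}}
\let\eps=\varepsilon
\let\phi=\varphi
\let\vn=\varnothing
\let\sm=\setminus

\begin{document}
\title{Aperiodic sum-free sets in finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $t(G)$ be the largest size of an aperiodic maximal sum-free subset of a
finite group $G$. We show that $t(G)=\lfloor m/3\rfloor|G|/m$ for all but
finitely many non-cyclic abelian groups whose exponent $m\ge 37$ is coprime
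to $3$. The same holds for groups of odd order, $m$ being the exponent of the
abelianisation. If $3\mid m$, then further invariant factors enter. For
instance, $t(\ZZ_m^n)=\frac13(m^n-m^{n-1}-\dots-m)$ when $m$ is a large power
of three; for $m=3$ this is the formula of Lev's periodicity conjecture. These
results rest on a structure theorem for all finite groups: apart from finitely
many examples and their preimages, product-free sets of density at least
$\frac6{19}$ arise from isometric actions on the circle.
\end{abstract}

\maketitle

\section{Introduction}

A subset $A$ of a group $G$ is {\it product-free} if there are no
$x,y,z\in A$ with $xy=z$. In abelian groups one writes $x+y=z$ and speaks of
{\it sum-free} sets. We call $A$ {\it periodic} if $AL=A$ holds for some
nontrivial normal subgroup $L$, and {\it aperiodic} otherwise. Every maximal
product-free set is the preimage of an aperiodic one in a quotient group. This
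makes it natural to study the largest size $t(G)$ of an aperiodic maximal
product-free subset of a finite group $G$, where $t(G)=0$ if there is none.
Above this size, all maximal product-free sets are inherited from smaller
groups.

The largest sum-free sets in finite abelian groups are understood through the
work of Green and Ruzsa~\cite{GR} and of Balasubramanian, Prakash, and
Ramana~\cite{BPR}. The invariant $t(G)$ has mainly been studied in vector
spaces. Davydov and Tombak~\cite{DT} proved $t(\FF_2^n)=2^{n-2}+1$ for
$n\ge4$. Lev~\cite{Lev} conjectured that $t(\FF_3^n)=\frac12(3^{n-1}+1)$ for
$n\ne2$, and this was confirmed by Reiher~\cite{R}. For primes $p\ge7$ and
$n\ge2$ one has $t(\FF_p^n)=\lfloor p/3\rfloor p^{n-1}$ by results of
Rhemtulla and Street~\cite{RS} and of Reiher and Zotova~\cite{RZ1}, who also
determined $t(\FF_5^3)$ in~\cite{RZ2}. At the end of~\cite{R} the invariant is
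introduced for all finite abelian groups, with the suggestion that an
abundance of subgroups should make it small.

We shall see that in most cases only the largest cyclic quotient matters, and
that commutativity is not essential. Throughout, $N_0$ denotes a large
absolute constant.

\begin{thm}\label{thm:coprime}
Let $G$ be a non-cyclic group of order at least $N_0$ without non-abelian
dihedral quotients, for instance an abelian group or a group of odd order. Let
$m$ be the exponent of $G/[G,G]$. If $3\nmid m$ and $m\ge37$, or if
$m\equiv1\pmod 3$ and $m\ge19$, then
\[
	t(G)=\Bigl\lfloor\frac m3\Bigr\rfloor\frac{|G|}m\,.
\]
\end{thm}

When the exponent is a multiple of three, a second extremal problem appears.

\begin{dfn}\label{dfn:pair}
Let $K$ be a subgroup of a finite abelian group and let $C$ be a coset of $K$
with $C+C+C=K$. A pair $(X,Z)$ of subsets of $C$ is {\it admissible} if
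$0\notin X+Z+(X\cup Z)$. It is {\it rigid} if, in addition, $(X+L,Z+L)$ is not
admissible for any nontrivial subgroup $L\le K$. Its {\it size} is $|X|+|Z|$.
We write $s(K)$ for the largest size of a rigid pair in $C=K$.
\end{dfn}

\begin{thm}\label{thm:three}
Let $G=\ZZ_m\times H$ be an abelian group of order at least $N_0$ whose
exponent $m\ge30$ is divisible by $3$, and set $h=|H|$. If
$H\not\cong\ZZ_2^2$, then
\[
	t(G)=\Bigl(\frac m3-1\Bigr)h+s(H)
	\qquad\text{and}\qquad
	\tfrac12(h+1)\le s(H)\le\tfrac23(h+1)\,.
\]
Moreover,
\begin{enumerate}
\item[(i)] $s(H)=\frac13(2h+1)$ if $H$ has a subgroup series whose factors are
	cyclic of orders congruent to $1$ modulo $3$,
\item[(ii)] and $s(H)=\frac12(h+1)$ if $H=\FF_3^n$.
\end{enumerate}
\end{thm}

So here the exponent does not even determine the density. The groups
$\ZZ_{63}\times\ZZ_7^n$ and $\ZZ_{63}\times\ZZ_3^n$ have the limiting densities
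$\frac13-\frac1{189}$ and $\frac13-\frac1{126}$, respectively. For $3$-groups
all invariant factors can be seen in the answer.

\begin{thm}\label{thm:lev}
There is a constant $M$ with the following property. If
$m_1\ge\dots\ge m_r$ are powers of three, $m_1\ge M$, and each $m_i$ is either
equal to $3$ or at least $M$, then
\[
	t(\ZZ_{m_1}\times\dots\times\ZZ_{m_r})
	=\frac13\Bigl(m_1\cdots m_r-\sum_{i=2}^r m_im_{i+1}\cdots m_r\Bigr)\,.
\]
\end{thm}

If all $m_i$ are set equal to $3$, the right side becomes
$\frac12(3^{r-1}+1)$. Thus Lev's formula is the first member of an infinite
family. We use Reiher's theorem only for Theorem~\ref{thm:three}(ii), and
through it for the factors $m_i=3$ in Theorem~\ref{thm:lev}.

The main result of this article is the structure theorem behind these
formulae. Let $\TT=\RR/\ZZ$ be the circle and let $\|\cdot\|$ denote the
distance from $0$ in $\TT$.

\begin{thm}\label{thm:main}
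If $A$ is a product-free subset of a finite group $G$ with
$|A|\ge\frac6{19}|G|$, then at least one of the following statements holds.
\begin{enumerate}
\item[(a)] There is a normal subgroup $L$ of index less than $N_0$ such that
	$AL$ is product-free.
\item[(b)] There are an action of $G$ on $\TT$ by isometries and a point
	$p\in\TT$ such that $\|xp-p\|>\frac14$ for every $x\in A$.
\end{enumerate}
\end{thm}

Write $\mu(G)$ for the largest density of a product-free subset of $G$. The
next consequence says that above $\frac6{19}$ the theorem of Green and Ruzsa
computes $\mu(G)$ for non-abelian groups as well, unless $G$ maps onto one of
finitely many exceptional groups.

\begin{cor}\label{cor:mu}
If $\mu(G)\ge\frac6{19}$, then $\mu(G)=\mu(Q)$ for some quotient $Q$ of $G$
which is cyclic or has order less than $N_0$.
\end{cor}

In groups of prime order, results like Theorem~\ref{thm:main} have a long
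history; see Deshouillers and Lev~\cite{DL}, and Candela,
Gonz\'alez-S\'anchez, and Grynkiewicz~\cite{CGG}, who reach the slightly lower
density $0.313$ in that case. Qualitative stability versions of Kneser's
theorem in compact abelian groups are due to Tao~\cite{Tao} and
Griesmer~\cite{Gri}. The study of product-free sets in non-abelian groups goes
back to Babai and S\'os~\cite{BS}; see also~\cite{Gow, Ked}. DeVos~\cite{DeV}
classified the pairs of sets with $|AB|<|A|+|B|$ in arbitrary groups, which
bears on densities above $\frac13$. The thresholds we are after lie
below~$\frac13$.

The proof of Theorem~\ref{thm:main} uses no sumset estimates. We show in
Section~\ref{sec:tri} that if (a) fails, then there are three almost disjoint
translates $t_iA$. The nine sets $t_iAt_j^{-1}$ then assign a permutation of
three letters to most group elements. This assignment turns out to be an
approximate homomorphism into the isometry group of the circle, which we
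straighten in Section~\ref{sec:circle} with a variant of Kazhdan's averaging
argument~\cite{Kaz}. A related passage from $3$-colourings of abelian Cayley
graphs to characters occurs in work of Krebs and Sankar~\cite{KS}. The exact
values of $t(G)$ are derived in Sections~\ref{sec:coprime}--\ref{sec:lev}. The
cases that remain open are listed in Section~\ref{sec:end}.

\section{Almost triangles}\label{sec:tri}

Call a product-free set $A\subseteq G$ {\it rigid} if $AL$ is not product-free
for any nontrivial normal subgroup $L$. A maximal product-free set is rigid if
and only if it is aperiodic, and product-free supersets of rigid sets are
rigid. Hence $t(G)$ is the largest size of a rigid set.

\begin{dfn}
An {\it $\eps$-triangle} for $A\subseteq G$ is a pair $a,b\in G$ such that
every $s\in\{a,b,ab\}$ satisfies $|A\cap sA|\le\eps|G|$ and
$|A\cap As|\le\eps|G|$.
\end{dfn}

\begin{lem}\label{lem:tri}
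For every $\eps>0$ there is an integer $N(\eps)$ such that every maximal
product-free subset $A$ of a finite group $G$ either has an $\eps$-triangle or
satisfies $AL=A$ for some normal subgroup $L$ of index less than $N(\eps)$.
\end{lem}

\begin{proof}
We take norms and convolutions with respect to the uniform probability measure
on $G$. The function
\[
	r(s)=\frac{|A\cap sA|+|A\cap As|+|A\cap sA^{-1}|}{|G|}
	=(1_A*1_{A^{-1}}+1_{A^{-1}}*1_A+1_A*1_A)(s)
\]
vanishes on $A$. If $r(s)\le\eps$ for some $s\notin A$, then by maximality
there are $a,b$ with $a,b,ab\in A\cup\{s\}$, and they form an $\eps$-triangle.
So we may assume
\begin{equation}\label{eq:gap}
	r(s)>\eps\quad\text{ for all }s\notin A\,.
\end{equation}

If $\|v\|_2\le1$, then the operators $u\mapsto u*v$ and $u\mapsto v*u$ have
Hilbert--Schmidt norm at most $1$, and so at most $\delta^{-2}$ of their
singular values exceed any given $\delta>0$. Therefore the image of the unit
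ball under such an operator can be covered by a number of sets of diameter
$\delta$ that depends on $\delta$ alone. This applies to the left translates
and to the right translates of each of the three summands of $r$.

Put $\eta=(\eps^3/3)^{1/2}$. Sorting the elements $g\in G$ according to the
approximate positions of the functions $r(g^{-1}\,\cdot\,)$ and
$r(\,\cdot\,g)$, we obtain a partition of $G$ into a number $\ell$ of classes,
bounded in terms of $\eps$, with the following property. If $g$ and $g'$ are
in the same class, then $h=g^{-1}g'$ satisfies
\[
	\|r(h\,\cdot\,)-r\|_2\le\eta
	\quad\text{ and }\quad
	\|r(\,\cdot\,h)-r\|_2\le\eta\,.
\]
By~\eqref{eq:gap} each of the numbers $|h^{-1}A\sm A|=|hA\sm A|$ and
$|Ah\sm A|$ is then at most $\eta^2|G|/\eps^2=\eps|G|/3$. For every $x\in A$
the sets $xA$, $Ax^{-1}$, and $xA^{-1}$ are disjoint from $A$, whence
\[
	r(hx)|G|=|h^{-1}A\cap xA|+|Ax^{-1}\cap Ah|+|h^{-1}A\cap xA^{-1}|
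	\le\eps|G|\,.
\]
Now~\eqref{eq:gap} yields $hx\in A$. So the subgroup $\{h\in G\colon hA=A\}$
has index at most $\ell$. Its normal core $L$ has index at most $\ell!$ and
satisfies $AL=LA=A$.
\end{proof}

\section{Actions on the circle}\label{sec:circle}

We need a standard fact from linearity testing (cf.~\cite{BLR}).

\begin{lem}\label{lem:ext}
Let $D$ be a subset of a finite group $G$ with $|D|>\frac34|G|$, and let
$\psi$ be a map from $D$ to a group. If $\psi(xy)=\psi(x)\psi(y)$ whenever
$x,y,xy\in D$, then $\psi$ extends to a homomorphism defined on $G$.
\end{lem}

\begin{proof}
Given $g\in G$ and $y,y'\in D\cap g^{-1}D$, we can choose $z$ such that
$z,gz,y^{-1}z,y'^{-1}z\in D$. Then
\[
	\psi(gy)\psi(y)^{-1}=\psi(gz)\psi(z)^{-1}=\psi(gy')\psi(y')^{-1}\,.
\]
So $\psi^*(g)=\psi(gy)\psi(y)^{-1}$ is well defined, and it extends $\psi$.
Choosing $y$ with $y,g'y,gg'y\in D$ we see that
$\psi^*(gg')=\psi^*(g)\psi^*(g')$.
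\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\eps=10^{-5}$, $N_0=\max\{N(\eps),5\}$, and $N=|G|$. We may assume that
$A$ is maximal and that (a) fails, so that there is an $\eps$-triangle $a,b$.
Set $t_0=1$, $t_1=a$, $t_2=ab$, and
\[
	E_{ij}=t_iAt_j^{-1}\qquad(i,j\in\ZZ_3)\,.
\]
Since $A$ is product-free,
\begin{equation}\label{eq:key}
	x\in E_{ij}\text{ and }y\in E_{jl}\quad\text{ imply }\quad xy\notin E_{il}\,.
\end{equation}

For $i\ne j$ the element $t_i^{-1}t_j$ or its inverse is one of $a$, $b$,
$ab$. Hence two sets in the same row or column of the array $(E_{ij})$ have at
most $\eps N$ common elements, and each row or column covers all but at most
$(\frac1{19}+3\eps)N$ elements of $G$. Let $C=E_{00}\cup E_{01}\cup E_{02}$.
Let $D\subseteq C$ consist of those $x$ for which there is a permutation
$\pi_x$ of $\ZZ_3$ such that $x\in E_{ij}$ is equivalent to $i=\pi_x(j)$. An
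element outside $D$ is missed by some column or lies in two sets of a common
row or column. Thus
\begin{equation}\label{eq:holes}
	|G\sm C|<\tfrac1{18}N
	\quad\text{ and }\quad
	|G\sm D|\le\bigl(\tfrac3{19}+27\eps\bigr)N<0.16N\,.
\end{equation}

If $x,y,xy\in D$, then~\eqref{eq:key} shows that $\pi_{xy}^{-1}\pi_x\pi_y$ has
no fixed point. So it is a $3$-cycle and, in particular, even. By
Lemma~\ref{lem:ext} there is a homomorphism $\chi\colon G\to\{\pm1\}$ such that
$\chi(x)$ is the sign of $\pi_x$ for all $x\in D$.

For $x\in C$ let $j(x)$ be the first index $j\in\{0,1,2\}$ with
$x\in E_{0j}$, and define
\[
	\pi_x(i)=\chi(x)\bigl(i-j(x)\bigr)\,.
\]
On $D$ this agrees with the previous meaning of $\pi_x$. We call a pair
$(x,y)$ {\it good} if $x,y,xy\in C$ and $\pi_x\pi_y\ne\pi_{xy}$.

\begin{clm}\label{clm:good}
The pair $(x,y)$ is good if $x\in C$ and $y,xy\in D$. It is also good if
$x\in A$ and $y,xy\in C$.
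\end{clm}

\begin{proof}
In the first case put $l=\pi_y^{-1}(j(x))$. In the second case we have
$j(x)=0$ and put $l=j(y)$. Either way $x\in E_{0j(x)}$, $y\in E_{j(x)l}$, and
$\pi_x\pi_y(l)=0$. By~\eqref{eq:key} we have $xy\notin E_{0l}$, so that
$l\ne j(xy)$ and $\pi_{xy}(l)\ne0$.
\end{proof}

For a function $f$ from $C$ to $\RR$ or $\TT$ and a good pair $(x,y)$ we write
\[
	\delta f(x,y)=f(x)+\chi(x)f(y)-f(xy)\,.
\]
Define $\theta\colon C\to\TT$ by $\theta(x)=\frac12+\frac13\pi_x(0)$. If
$(x,y)$ is good, then the permutations $\pi_x\pi_y$ and $\pi_{xy}$ differ by a
nonzero translation, whence $\delta\theta(x,y)=\frac12\pm\frac13$. Let
$c(x,y)\in\{-\frac16,\frac16\}$ be the real number representing
$\delta\theta(x,y)$.

\begin{clm}\label{clm:cob}
There is a function $\rho\colon C\to\RR$ with $c=\delta\rho$.
\end{clm}

\begin{proof}
If $(x,y)$ is good and $z,yz,xyz\in D$, then
\begin{equation}\label{eq:coc}
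	c(x,y)=c(x,yz)+\chi(x)c(y,z)-c(xy,z)\,.
\end{equation}
Indeed, all four pairs are good by Claim~\ref{clm:good}, and the corresponding
identity holds for every function of the form $\delta f$. So the two sides
of~\eqref{eq:coc} are congruent modulo $1$, while they differ by at
most~$\frac46$.

Choose $\rho$ such that $c'=c-\delta\rho$ has minimal supremum norm on the set
of good pairs. Notice that $c'$ satisfies~\eqref{eq:coc} as well. For $x\in C$
set
\[
	\rho'(x)=\frac1N\sum_{z\in D\cap x^{-1}D}c'(x,z)\,.
\]
For every good pair $(x,y)$ the number $\delta\rho'(x,y)$ is the average over
all $z\in G$ of
\[
	c'(x,yz)1_{yz,xyz\in D}+\chi(x)c'(y,z)1_{z,yz\in D}-c'(xy,z)1_{z,xyz\in D}\,.
\]
If $z,yz,xyz\in D$, this expression equals $c'(x,y)$. For the remaining at
most $0.48N$ values of $z$ at most one of its three terms is present. Therefore
$\|c'-\delta\rho'\|_\infty\le0.96\|c'\|_\infty$, and minimality forces $c'=0$.
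\end{proof}

Our next task is to bound $\rho$. Let $Y\subseteq C$ and $\eta<\frac12$ satisfy
$|G\sm Y|\le\eta N$. Suppose that $x\in C$ is such that $(x,y)$ is good for all
$y$ in $Y'=Y\cap x^{-1}Y$, and that $\kappa\in\RR$ satisfies
$(\chi(x)-1)\sum_{y\in Y}(\rho(y)-\kappa)=0$. We contend that
\begin{equation}\label{eq:max}
	\bigl|\rho(x)+(\chi(x)-1)\kappa\bigr|
	\le\frac16+\frac{2\eta}{1-2\eta}\max_{y\in Y}|\rho(y)-\kappa|\,.
\end{equation}
To see this, we average the identity
\[
	\rho(x)+(\chi(x)-1)\kappa
	=c(x,y)+\bigl(\rho(xy)-\kappa\bigr)-\chi(x)\bigl(\rho(y)-\kappa\bigr)
\]
over $y\in Y'$. The last two terms give rise to sums over $xY'$ and $Y'$. If
both were extended over all of $Y$, they would cancel. Each of them lacks at
most $\eta N$ terms, and $|Y'|\ge(1-2\eta)N$. This proves~\eqref{eq:max}.

Because of $\delta(\chi-1)=0$ we may add any multiple of $\chi-1$ to $\rho$.
If $\chi$ is nontrivial, then it is not identically $1$ on $D$, and so we can
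arrange $\sum_{y\in D}\rho(y)=0$. Whether or not $\chi$ is
trivial,~\eqref{eq:max} now applies to every $x\in C$ with $Y=D$, $\eta=0.16$,
and $\kappa=0$. It gives $\|\rho\|_\infty\le\frac16+\frac8{17}\|\rho\|_\infty$,
whence $\|\rho\|_\infty<\frac13$. Next we apply~\eqref{eq:max} with $Y=C$,
$\eta=\frac1{18}$, and with $\kappa$ being the mean of $\rho$ over $C$. By
Claim~\ref{clm:good} this is possible for every $x\in A$, and we obtain
\begin{equation}\label{eq:quarter}
	\bigl|\rho(x)+(\chi(x)-1)\kappa\bigr|<\tfrac16+\tfrac18\cdot\tfrac23=\tfrac14
	\quad\text{ for all }x\in A\,.
\end{equation}

Finally, we associate with every $x\in C$ the isometry
\[
	\Phi(x)\colon p\longmapsto\chi(x)p+\theta(x)-\rho(x)
\]
of $\TT$. Claim~\ref{clm:cob} says that $\Phi(xy)=\Phi(x)\Phi(y)$ for all good
pairs. By Lemma~\ref{lem:ext} the restriction of $\Phi$ to $D$ extends to an
action of $G$. This action agrees with $\Phi$ on all of $C$, because
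$\Phi(x)=\Phi(xy)\Phi(y)^{-1}$ for $x\in C$ and $y\in D\cap x^{-1}D$. For
$x\in A$ we have $\theta(x)=\frac12$, so the point $p=-\kappa$ satisfies
\[
	\Phi(x)p-p=\tfrac12-\bigl(\rho(x)+(\chi(x)-1)\kappa\bigr)\,.
\]
Now (b) follows from~\eqref{eq:quarter}.
\end{proof}

\section{Exponents coprime to three}\label{sec:coprime}

When an epimorphism $\phi\colon G\to\ZZ_q$ is given, we call
$G_j=\phi^{-1}(j)$ the {\it $j^{\mathrm{th}}$ level} and write
$X_j=X\cap G_j$ for $X\subseteq G$. Intervals of integers are identified with
their images in $\ZZ_q$. If $G$ acts by rotations in
Theorem~\ref{thm:main}(b), then there is an epimorphism with
$\phi(A)\subseteq(q/4,3q/4)$, and the following lemma applies.

\begin{lem}\label{lem:arc}
Let $\phi\colon G\to\ZZ_q$ be an epimorphism with kernel $K$, and let $A$ be a
nonempty product-free set with $\phi(A)\subseteq(q/4,3q/4)$. If $u$ is the
largest integer such that $\phi(A)\subseteq[u,q-u]$, then $|A|\le u|K|$. If
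$u>q/3$, then $AK$ is product-free.
\end{lem}

\begin{proof}
Some $a\in A$ has level $\pm u$, and $aA\cap A=\vn$ yields
$|A_j|+|A_{j+u}|\le|K|$ for all $j$. We sum this over $j\in[u,2u-1]$ and use
$q-u\le3u-1$. The second assertion holds because $(q/3,2q/3)$ is sum-free in
$\ZZ_q$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mu}]
Preimages of product-free sets are product-free, so $\mu(Q)\le\mu(G)$ for all
quotients $Q$. Apply Theorem~\ref{thm:main} to a largest product-free set $A$.
In case (a) we take $Q=G/L$. If the action in (b) contains a reflection, then
$\ZZ_2$ is a quotient of $G$, and $\mu(G)\le\frac12=\mu(\ZZ_2)$. Otherwise we
use Lemma~\ref{lem:arc} and take $Q=\ZZ_q$. If $u>q/3$, then $\phi(A)$ is
sum-free. If $u\le q/3$, then $[u,2u-1]$ is sum-free in $\ZZ_q$ and its density
is at least that of $A$.
\end{proof}

\begin{lem}\label{lem:char}
Let $G$ be a group of order at least $N_0$ without non-abelian dihedral
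quotients. If $A\subseteq G$ is rigid and $|A|\ge\frac6{19}|G|$, then there are
$\phi$, $q$, $K$, and $u$ as in Lemma~\ref{lem:arc}. Moreover, $u\le q/3$
unless $K$ is trivial.
\end{lem}

\begin{proof}
Rigidity excludes alternative (a) of Theorem~\ref{thm:main}. Suppose that the
action in (b) contains a reflection. Then the image of $G$ is dihedral and
abelian, so it is $\ZZ_2$ or $\ZZ_2^2$. The image of $A$ avoids the identity.
It contains at most one reflection, because the two reflections in $\ZZ_2^2$
send $p$ to antipodal points. Hence the image of $A$ is product-free, which
contradicts rigidity as $|G|>4$. So $G$ acts by rotations and the result
follows from Lemma~\ref{lem:arc}.
\end{proof}

We turn to lower bounds.

\begin{lem}\label{lem:levels}
Let $\phi\colon G\to\ZZ_m$ be an epimorphism and $k=\lfloor m/3\rfloor\ge2$.
Suppose that $A\subseteq G$ meets $G_k$ and contains
$G_{k+1},\dots,G_{2k-1}$. If $L$ is a normal subgroup and $AL$ is product-free,
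then $L\le\ker\phi$.
\end{lem}

\begin{proof}
Otherwise some $g\in L$ has a level $j\in[1,m/2]\subseteq[1,3k-2]$. There are
$i_1,i_2,i_3\in[k,2k-1]$, not all equal to $k$, with $i_1+i_2=i_3+j$. All three
levels meet $A$ and one of them is contained in $A$. Thus $x_1x_2=x_3g$ has a
solution with $x_1,x_2,x_3\in A$.
\end{proof}

The construction that follows is modelled on the extremal sets
in~\cite{RS, RZ1}.

\begin{lem}\label{lem:lower}
If $G$ has a cyclic quotient of order $m\ge7$ with $3\nmid m$, then
$t(G)\ge\lfloor m/3\rfloor|G|/m$.
\end{lem}

\begin{proof}
With the notation of Lemma~\ref{lem:levels}, pick $z\in G_k$ and let
\begin{equation}\label{eq:A}
	A=\{z\}\cup G_{k+1}\cup\dots\cup G_{2k-1}\cup\bigl(G_{2k}\sm\{z^2\}\bigr)\,.
\end{equation}
The only solution of $i_1+i_2=i_3$ in $[k,2k]\subseteq\ZZ_m$ is $k+k=2k$, so
$A$ is product-free, and $|A|=k|G|/m$. For every nontrivial normal subgroup
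$L\le\ker\phi$ we have $z,z^2\in AL$. By Lemma~\ref{lem:levels} this shows that
$A$ is rigid.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coprime}]
The lower bound is Lemma~\ref{lem:lower}. Our hypothesis on $m$ yields
$\lfloor m/3\rfloor\ge\frac6{19}m$, so Lemma~\ref{lem:char} applies to a largest
rigid set $A$. As $G$ is not cyclic, we get $|A|/|G|\le u/q\le\frac13$. Since
$q$ divides $m$, the fraction $u/q$ is a multiple of $1/m$, and so it is at
most $\lfloor m/3\rfloor/m$.
\end{proof}

For small exponents $m\equiv1\pmod3$, triangles alone give an asymptotic
answer.

\begin{prop}\label{prop:small}
Fix $m\ge4$ with $m\equiv1\pmod3$. If $G$ ranges over the abelian groups of
exponent $m$, then $t(G)=\bigl(\frac{m-1}{3m}+o(1)\bigr)|G|$ as
$|G|\to\infty$.
\end{prop}

\begin{proof}
For $m\ge7$ the lower bound is Lemma~\ref{lem:lower}. For $m=4$ the
set~\eqref{eq:A} is still rigid when $|G_0|\ge3$. Indeed, a subgroup
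$L\not\le G_0$ meets $G_2$, and then $A+L$ contains all but at most one element
of the group $G_0$.

Now let $\eps>0$ and $|G|\ge N(\eps)$. An aperiodic maximal sum-free set $A$
has an $\eps$-triangle $a,b$. By deleting at most $3\eps|G|$ elements we obtain
a set $A'$ with $a,b,a+b\notin A'-A'$. Consider the closed walk
$v_0,\dots,v_{2m}=v_0$ whose steps are alternately $a$ and $b$. For every
$x\in G$, at most one of any three cyclically consecutive points $x+v_i$
belongs to $A'$. So at most $\lfloor2m/3\rfloor=\frac23(m-1)$ indices
$i\in\ZZ_{2m}$ satisfy $x+v_i\in A'$. Averaging over $x$ yields
$|A'|\le\frac{m-1}{3m}|G|$.
\end{proof}

\section{Exponents divisible by three}\label{sec:three}

From now on all groups are abelian, and $\Sym(X)=\{g\colon X+g=X\}$. Kneser's
theorem~\cite{Kn} states that finite nonempty sets $X$ and $Z$ satisfy
$|X+Z|\ge|X+L|+|Z+L|-|L|$, where $L=\Sym(X+Z)$.

\begin{lem}\label{lem:kn}
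Let $(X,Z)$ be an admissible pair in a coset $C$ of $K$.
\begin{enumerate}
\item[(i)] If the pair is rigid, then $|X|+|Z|+|X\cup Z|\le|K|+1$ and,
	consequently, $|X|+|Z|\le\frac23(|K|+1)$.
\item[(ii)] If $K$ is a $3$-group and $X,Z\ne\vn$, then
	$|X|+|Z|\le\frac23|K|$.
\end{enumerate}
\end{lem}

\begin{proof}
If $K$ is trivial, then $|X|+|Z|\le1$ and there is nothing to show. Otherwise
both members of a rigid pair are nonempty, because $(C,\vn)$ and $(\vn,C)$ are
admissible. So assume $X,Z\ne\vn$ and put $L=\Sym(X+Z)$, $U=X\cup Z$. The pair
$(X+L,Z+L)$ is admissible, and $X+Z$ and $-(U+L)$ are disjoint subsets of the
coset $-C$. Thus $L\ne K$, and Kneser's theorem yields
\[
	|X+L|+|Z+L|+|U+L|\le|K|+|L|\,.
\]
In case (i) we have $L=\{0\}$. In case (ii) the index $n=|K/L|$ is divisible by
$3$, whence $|X+L|+|Z+L|\le\lfloor\frac23(n+1)\rfloor|L|=\frac23|K|$.
\end{proof}

The next construction extends Lev's example from~\cite{Lev}.

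\begin{lem}\label{lem:half}
If $H\not\cong\ZZ_2^2$ has order $h$, then $s(H)>h/2$.
\end{lem}

\begin{proof}
If $h$ is odd, let $Z=\{0\}$ and let $X$ contain one element from each pair
$\{x,-x\}$ with $x\ne0$. This pair is admissible. It is rigid, because every
nontrivial subgroup meets $X$.

Now suppose that the exponent $e$ of $H$ is even. Fix an epimorphism
$H\to\ZZ_e$ and an element $z$ of level $1$. The involution $x\mapsto-z-x$
exchanges the levels $j$ and $-1-j$, so it has no fixed points. If $X$ contains
$z$ and exactly one element from each orbit, then $(X,\{z\})$ is admissible and
has size $h/2+1$. If $(X+L,z+L)$ is admissible too, then $X+L$ has at most one
element in each orbit, so that $X+L=X$. Hence it suffices to make $X$
aperiodic.

Start with the union of the levels $0,\dots,e/2-1$ if $e\ge4$, and with level
$1$ if $e=2$. For cyclic $H$ this set is aperiodic. Otherwise we replace one
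element $x\ne z$, taken from level $0$ if $e\ge4$, by $x'=-z-x$. Now the levels
containing exactly one element of $X$ are that of $x'$ and, if $h=2e$, that of
$x$. In the latter case $e\ge4$, so no translation exchanges these two adjacent
levels. Thus every period of $X$ fixes $x'$ and is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
The bounds on $s(H)$ are Lemmata~\ref{lem:kn}(i) and~\ref{lem:half}.

Consider any epimorphism $\phi\colon G\to\ZZ_{3u}$ with kernel $K$ and any set
$A$ with $\phi(A)\subseteq[u,2u]$. The only solutions of $i_1+i_2=i_3$ in this
interval are $u+u=2u$ and $2u+2u=u$. Therefore, for all $L\le K$,
\begin{equation}\label{eq:iff}
	A+L\text{ is sum-free if and only if }(A_u+L,-A_{2u}+L)\text{ is admissible.}
\end{equation}

Write $m=3k$ and take a rigid pair $(X,Z)$ of size $s(H)$ in $H$, where without
loss of generality $X\ne\vn$. By~\eqref{eq:iff} and Lemma~\ref{lem:levels} the
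set
\[
	\bigl(\{k\}\times X\bigr)\cup\bigl([k+1,2k-1]\times H\bigr)
	\cup\bigl(\{2k\}\times(-Z)\bigr)
\]
is rigid. Hence $t(G)\ge(k-1)h+s(H)>(\frac13-\frac1{2m})|G|>\frac6{19}|G|$.

For the upper bound we apply Lemma~\ref{lem:char} to a largest rigid set $A$.
If $K$ is trivial, then $h=1$, $q=m$, and $|A|\le\min\{u,m-2u+1\}\le k$, as
required. If $u<q/3$, then $u/q$ is a multiple of $1/m$ below $\frac13$, and
$|A|\le(k-1)h$. It remains to discuss the case $q=3u$. By~\eqref{eq:iff} the
pair $(A_u,-A_{2u})$ is rigid.

If $q<m$, then $|K|\ge2h$ and Lemma~\ref{lem:kn}(i) gives
\[
	|A|\le(u-1)|K|+\tfrac23(|K|+1)=\tfrac13(|G|-|K|+2)
	\le(k-1)h+\tfrac13(h+2)\le(k-1)h+s(H)\,.
\]
If $q=m$, then any element $g$ of level $1$ satisfies
$G=\langle g\rangle\oplus K$, whence $K\cong H$. Since $3kg=0$, translation by
$-kg$ turns $(A_k,-A_{2k})$ into a rigid pair in $K$. So again
$|A|\le(k-1)h+s(H)$.

Now let $H=H_0>\dots>H_r=\{0\}$ with $H_{i-1}/H_i\cong\ZZ_{3k_i+1}$, as in (i).
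Define the {\it leading digit} of $x\in H_{i-1}\sm H_i$ to be its image in
$\ZZ_{3k_i+1}$, and let $P$ consist of all nonzero elements whose leading digit
is in the respective interval $[1,k_i]$. Then $|P|=\frac13(h-1)$, and the pair
$X=P\cup\{0\}$, $Z=P$ is admissible. Every digit in $[1,3k_i]$ is a sum of two
numbers from $[0,k_i]$ and one from $[1,k_i]$. So $X+X+Z=H\sm\{0\}$, and the
pair is rigid. Its size $\frac13(2h+1)$ is the integer part of
$\frac23(h+1)$. This proves (i).

For (ii) we use Reiher's result~\cite[Lemma~1.3 and Theorem~1.4]{R} that every
maximal sum-free subset $P$ of a finite vector space $V$ over $\FF_3$ with
$|P|>\frac16|V|$ satisfies $|P|=\frac16(|V|+3|\Sym(P)|)$. Assume that a rigid
pair $(X,Z)$ in $H=\FF_3^n$ has size greater than $\frac12(h+1)$, so that
$h\ge3$. Extend the set $A=(\{1\}\times X)\cup(\{2\}\times(-Z))$ to a maximal
sum-free subset $P$ of $\FF_3\times H$. The formula shows that $\Sym(P)$ is
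nontrivial, while by rigidity it meets $\{0\}\times H$ trivially. Hence
$|\Sym(P)|=3$, $|P|=\frac12(h+3)$, and one third of $P$ lies in
$\{0\}\times H$. This gives the contradiction
$|A|\le\frac13(h+3)\le\frac12(h+1)$.
\end{proof}

\section{Groups whose order is a power of three}\label{sec:lev}

Theorem~\ref{thm:lev} is a consequence of the following recursion.

\begin{prop}\label{prop:rec}
If $H=\ZZ_m\times H'$ is an abelian $3$-group whose exponent $m$ is
sufficiently large, then
\begin{equation}\label{eq:rec}
	s(H)=\bigl(\tfrac23m-1\bigr)|H'|+s(H')\,.
\end{equation}
\end{prop}

The proof begins like the Fourier argument of Green and Ruzsa~\cite{GR}, from
which we also borrow the pairing of levels used for small moduli
(cf.~\cite{BPR}). For large moduli we use the reduction modulo the diameter of
Lev and Smeliansky~\cite{LS}.

\begin{proof}
Take a rigid pair $(X',Z')$ of size $s(H')$ in $H'$ with $X'\ne\vn$, and set
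\[
	X=(\{0\}\times X')\cup\bigl([1,\tfrac m3]\times H'\bigr)\,,\qquad
	Z=(\{0\}\times Z')\cup\bigl([1,\tfrac m3-1]\times H'\bigr)\,.
\]
This pair is admissible. Every subgroup not contained in $\{0\}\times H'$
meets $\{m/3\}\times H'$, which is a subset of $X+X+Z$. So the pair is rigid,
and the left side of~\eqref{eq:rec} is at least the right side. Putting $h=|H|$
we infer from Lemma~\ref{lem:half} that
\begin{equation}\label{eq:low}
	s(H)>\Bigl(\frac23-\frac1{2m}\Bigr)h\,.
\end{equation}

Now let $(X,Z)$ be any rigid pair of size $s(H)$ in $H$, and put $U=X\cup Z$,
$I=X\cap Z$. Below, $o(1)$ denotes quantities that tend to zero uniformly as
$m\to\infty$. By~\eqref{eq:low} and Lemma~\ref{lem:kn}(i) both $I$ and $U$ have
size $(\frac13+o(1))h$. Moreover, $0\notin I+I+U$.

\begin{clm}\label{clm:arc}
There is an epimorphism $\phi\colon H\to\ZZ_q$ with $q\ge81$ such that
$\phi(U)$ is contained in an interval $[\ell_0,\ell_1]$ with
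$\ell_1-\ell_0<0.34q$.
\end{clm}

\begin{proof}
For a character $\gamma$ of $H$ let $\hat I(\gamma)=h^{-1}\sum_{x\in I}\gamma(x)$.
Due to $0\notin I+I+I$ and Parseval's identity we have
\[
	\sum_{\gamma\ne1}\hat I(\gamma)^3=-\tfrac1{27}+o(1)
	\quad\text{ and }\quad
	\sum_{\gamma\ne1}|\hat I(\gamma)|^2=\tfrac29+o(1)\,.
\]
So some $\gamma\ne1$ satisfies $\hat I(\gamma)\ne0$ and
$-\mathrm{Re}\,\hat I(\gamma)^3\ge(\frac16-o(1))|\hat I(\gamma)|^2$. Write
$\gamma(x)=e(\phi(x)/q)$, where $e(t)=e^{2\pi it}$ and $\phi\colon H\to\ZZ_q$ is
an epimorphism. Let $K$ be its kernel, $q=3k$, and $\lambda=|\hat I(\gamma)|$.

Renumbering the levels by adding a fixed multiple of $k$ preserves the fact
that elements with $x+y+z=0$ have levels summing to $0$. It multiplies
$\hat I(\gamma)$ by a cube root of unity. After such a renumbering we have
\[
	\hat I(\gamma)=\lambda e\bigl(\tfrac16-\tfrac\eta2\bigr)\,,
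	\quad\text{ where }\quad|\eta|<\tfrac16
	\quad\text{ and }\quad\lambda\cos3\pi\eta\ge\tfrac16-o(1)\,.
\]
Put $f_j=|I_j|/|K|$, so that $\sum_jf_j=(1+o(1))k$. Lemma~\ref{lem:kn}(ii)
applied to the pair $(I_j,I_j)$ gives
\begin{equation}\label{eq:ends}
	f_j\le\tfrac13\quad\text{ whenever }3j=0\,.
\end{equation}
For $q=3$ this would imply $\lambda=o(1)$. Hence $q\ge9$.

If $s\in U$ has level $j$, then $I$ and $-s-I$ are disjoint. The Fourier
coefficient of their union at $\gamma$ has modulus
$2\lambda|\sin\pi(j/q-1/6-\eta)|$. The complement of this union has density
$\frac13+o(1)$. Among all sets of density $\frac13$ the modulus of the Fourier
coefficient is maximised by $k$ consecutive levels, for which it is
$\beta_q=\sin(\pi/3)/(q\sin(\pi/q))$. Thus
\[
	|\sin\pi(j/q-1/6-\eta)|\le(3\beta_q+o(1))\cos3\pi\eta\,.
\]
We have $3\beta_q<0.845$ for $q\ge9$ and $3\beta_q<0.83$ for $q\ge81$. By the
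convexity of the inverse sine on $[0,1]$ it follows that
\begin{equation}\label{eq:width}
	\|j/q-1/6-\eta\|\le w\cos3\pi\eta\,,
\end{equation}
where $w=0.321$ for $q\ge9$ and $w=0.312$ for $q\ge81$.

Suppose that $q\in\{9,27\}$. Since $\cos3\pi\eta\le1-36\eta^2$, we obtain
$\|j/q-1/6\|<0.35$ from~\eqref{eq:width}. So all levels of $U$ lie in $[-1,4]$
if $q=9$, and in $[-4,13]$ if $q=27$. In both cases $j\mapsto-2j$ maps the part
of this interval outside $[0,k]$ bijectively onto $[1,k-1]$. We always have
$f_j+f_{-2j}\le1$, because for $x\in I_j$ the sets $I_j$ and $-x-I_{-2j}$ are
disjoint. Together with~\eqref{eq:ends} this yields the contradiction
$\sum_jf_j\le k-\frac13$. Hence $q\ge81$.

Returning to the original numbering, we conclude from~\eqref{eq:width} that
$\phi(U)$ lies in an interval $[\ell_0,\ell_1]$ whose end points belong to
$\phi(U)$ and whose length $\ell=\ell_1-\ell_0$ is at most $0.624q$. We may
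assume $\ell>0$. Lift $I$ and $U$ to subsets $\tilde I$ and $\tilde U$ of the
group
\[
	\Gamma=\{(j,x)\in\ZZ\times H\colon\phi(x)\equiv j\pmod q\}
\]
by taking first coordinates in $[\ell_0,\ell_1]$. Pick $u_0,u_1\in\tilde U$ with
first coordinates $\ell_0$, $\ell_1$, and put $d=u_1-u_0$. The group
$\Gamma/\langle d\rangle$ has order $\ell|K|$. The image of $\tilde I$ in this
group has at least $|I|-|K|=(\frac13-\frac1q+o(1))h$ elements, which is more
than half of its order. Consequently, $\tilde I+\tilde U$ meets every coset of
$\langle d\rangle$. A coset containing $i\ge1$ elements of $\tilde I+u_0$
contains at least $i+1$ elements of $\tilde I+\{u_0,u_1\}$. Therefore
\[
	|I|+\ell|K|\le|\tilde I+\tilde U|\le|I+U|+\max\{0,2\ell+1-q\}|K|\,.
\]
Since $|I+U|\le h-|I|$, this shows
$\ell\le(\frac13+o(1))q+\max\{0,2\ell+1-q\}$. If the maximum were positive, we
would get $\ell\ge(\frac23-\frac1q-o(1))q>0.624q$. So it is zero and the claim
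follows.
\end{proof}

Take $\phi$ from the claim, and let $K=\ker\phi$ and $q=3k$. We may assume that
$\ell_0$ and $\ell_1$ are levels of elements of $U$ and, after a renumbering,
that $0\le\ell_0+\ell_1\le2k$. Call $F_j=(|X_j|+|Z_j|)/|K|\le2$ the
{\it weight} of level $j$. For $s\in U$ the sets $X$ and $-s-Z$ are disjoint.
Hence
\begin{equation}\label{eq:refl}
	F_j+F_{j'}\le2\quad\text{ whenever $U$ meets the level }-j-j'\,.
\end{equation}
As $q\le m$, the total weight exceeds $2k-\frac12$ by~\eqref{eq:low}.

Assume that $\ell_0=-e<0$, and note that $e<0.51k$. By~\eqref{eq:refl} the
levels in $[-e,2e]$ have total weight at most $3e+1$. If $\ell_1<k$, then all
levels together have weight at most
\[
	3e+1+2\max\{0,k-1-2e\}\le2k-1\,.
\]
If $\ell_1=k+e'$ with $e'\ge0$, then $e+e'<0.02k$. By~\eqref{eq:refl} the levels
in $[k-2e',k+e']$ have weight at most $3e'+1$, so the total is at most
\[
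	(3e+1)+(3e'+1)+2(k-2e-2e'-1)\le2k-1\,.
\]
Both cases are impossible, whence $\ell_0\ge0$. The symmetry $j\mapsto k-j$
shows in the same way that $\ell_1\le k$.

Three levels in $[0,k]$ sum to zero only if all of them are $0$ or all of them
are $k$. So for $L\le K$ the pair $(X+L,Z+L)$ is admissible if and only if both
$(X_0+L,Z_0+L)$ and $(X_k+L,Z_k+L)$ are. The levels $1,\dots,k-1$ have weight
at most $2k-2$, and thus $F_0+F_k>\frac32$. By Lemma~\ref{lem:kn}(ii) one of
the two pairs $(X_0,Z_0)$ and $(X_k,Z_k)$ has an empty member. This pair has
weight at most $1$ and remains admissible when any $L\le K$ is added. So the
other pair is rigid.

If $q<m$, then $K$ is nontrivial and the rigid pair has weight at most
$\frac23$ by Lemma~\ref{lem:kn}(ii). This gives
$s(H)\le(2k-\frac13)|K|\le(\frac23-\frac1m)h$, contrary to~\eqref{eq:low}.
Hence $q=m$. Now $K$ is a direct summand of $H$ isomorphic to $H'$, and the
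levels $0$ and $k$ contain elements $g$ with $3g=0$. So a translate of our rigid
pair is a rigid pair in $K$, and $s(H)\le(2k-1)|K|+s(H')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lev}]
Choose $M\ge\max\{N_0,30\}$ so large that Proposition~\ref{prop:rec} holds for
$m\ge M$. For $0\le i\le r$ let $H_i=\ZZ_{m_{i+1}}\times\dots\times\ZZ_{m_r}$
and $h_i=|H_i|$. For $1\le i<r$ we have
\[
	s(H_i)=\tfrac23h_i-h_{i+1}+s(H_{i+1})\,.
\]
This is~\eqref{eq:rec} if $m_{i+1}\ge M$, and it follows from
Theorem~\ref{thm:three}(ii) if $m_{i+1}=3$. Together with $s(H_r)=h_r=1$ we
obtain $s(H_1)=h_1-\frac13(h_1+\dots+h_{r-1})$. Now Theorem~\ref{thm:three}
yields $t(H_0)=\frac13(h_0-h_1-\dots-h_{r-1})$.
\end{proof}

\section{Concluding remarks}\label{sec:end}

The hypothesis on dihedral quotients in Theorem~\ref{thm:coprime} cannot be
dropped. Suppose that $G$ maps onto the dihedral group of order $2q$, where
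$q\ge7$ and $3\nmid q$. Take the set~\eqref{eq:A} in the preimage $G^+$ of the
rotations, and add the preimages of $\lfloor q/3\rfloor$ consecutive
reflections. The resulting set is product-free. It is rigid, because every
nontrivial normal subgroup of $G$ meets $G^+$ nontrivially. Hence
$t(G)\ge\lfloor q/3\rfloor|G|/q$, whatever the abelianisation of $G$ may be.

Our results leave several cases open. We have not computed $N_0$ or $M$, and
the proof of Lemma~\ref{lem:tri} makes $N_0$ enormous. For abelian groups, the
exponents that are not covered by Theorems~\ref{thm:coprime}
and~\ref{thm:three} or by the work quoted in the introduction are
\[
	4,\ 10,\ 16;\qquad 5,\ 8,\ 14,\ 20,\ 26,\ 32,\ 35;\qquad
	6,\ 9,\ 12,\ \dots,\ 27\,.
\]
For the first three, Proposition~\ref{prop:small} gives the asymptotic value of
$t(G)$. Furthermore, we know $s(H)$ only for the groups treated in
Theorem~\ref{thm:three} and for those obtained from them by
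Proposition~\ref{prop:rec}. We expect that~\eqref{eq:rec} is valid for all
powers of three.

Finally, the constant $\frac6{19}$ in Theorem~\ref{thm:main} is certainly a
product of the method. It cannot be replaced by $\frac14$, since for large $n$
the sets of size $2^{n-2}+1$ found by Davydov and Tombak satisfy neither (a)
nor (b). It would be interesting to know whether, for abelian groups, every
constant larger than $\frac14$ will do.

\end{document}
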